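# A short proof that representable relation algebras need axioms of unbounded quantifier depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Egrot and Hirsch proved that the class RRA of representable relation algebras has no first-order axiomatisation of bounded quantifier depth. We give a short, self-contained proof. Using Latin squares, we define a finite algebra with two palettes of atoms that is representable exactly when the palettes have equal size. A symmetry argument then shows that sentences of small depth cannot detect one extra atom in a large palette. The same argument gives the corresponding theorem for cylindric algebras of finite dimension at least 3, which Egrot and Hirsch left open.

## 1. Introduction

An algebra in the signature of relation algebras (the Boolean operations, identity $1'$, converse and composition) is *representable* if it embeds into the algebra of all subrelations of an equivalence relation. The class of these algebras is RRA. Monk [8] proved that RRA is not finitely axiomatisable, and Jónsson [6] proved that it has no equational axiomatisation with finitely many variables. Egrot and Hirsch [3] strengthened both results.

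**Theorem 1 (Egrot–Hirsch).** *For every $n$ there are two finite relation algebras, one representable and one not, that satisfy the same first-order sentences of quantifier depth at most $n$. Hence every set of sentences defining* RRA *contains sentences of arbitrarily large quantifier depth.*

The only earlier proof I know is the one in [3]. It uses a rainbow algebra with five kinds of non-identity atom, one of them doubly indexed. Representability is proved by a strategy in the atomic network game, together with the theorem from [5] that this game characterises complete representability. Indistinguishability is proved by solving a colouring game and transferring the strategy to an Ehrenfeucht–Fraïssé game, through a case analysis of composition.

**What is new.** Both halves of that proof are replaced.

- The rainbow algebras are replaced by symmetric algebras represented by *independent* Latin squares (Proposition 2). Every choice of squares is consistent, so there is no strategy or invariant to maintain.
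- The two comparison games and the analysis of composition are replaced by one induction that uses only symmetry (Lemma 3). It applies to any complex algebra with operators of arity at most 2 and enough interchangeable atoms.

Sections 2–4 contain the whole proof and rely on no cited result. Section 5 is not needed for Theorem 1. It recovers the result of [3] on atom structures and proves the cylindric analogue of Theorem 1. The problem of whether RRA has a first-order axiomatisation with finitely many variables [4] is not addressed here.

**Borrowed ideas.** The count in Proposition 2 is the one familiar from Lyndon's algebras of projective lines [7]. Alm, Hirsch and Maddux [1] also use such a count to compare two families of atoms. Our algebras avoid the projective planes and the probabilistic estimates that those constructions need. Supplying witnesses one at a time is the standard step-by-step method [5]. In Lemma 3, the treatment of atomic formulas follows Jónsson's idea of merging atoms (see [1, 6]), and the halving is the usual argument for large finite Boolean algebras, a version of which appears in [3].

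## 2. The algebras

Let $F$ be a finite relational structure. Its *complex algebra* $\operatorname{Cm}F$ is the Boolean algebra of all subsets of $F$, with one further operation for each $(r+1)$-ary relation $R$ of $F$:
$$f_R(X_1,\dots,X_r)=\{c : R(a_1,\dots,a_r,c)\text{ for some }a_1\in X_1,\dots,a_r\in X_r\}.$$

Let $S$ and $T$ be disjoint finite sets. We call them *palettes* and call their members *colours*. Take two further symbols $e,v$ and put $F(S,T)=\{e,v\}\cup S\cup T$. A triple is *allowed* if, up to order, it is one of the following:

1. $(e,a,a)$, for any $a$;
2. $(v,v,v)$;
3. $(v,a,b)$, where $a,b$ are different colours from the same palette;
4. $(a,b,c)$, where $a,b,c$ are any colours.

Give $F(S,T)$ the unary relation $\{e\}$, the binary relation of equality, and the ternary relation "allowed". Let $A(S,T)=\operatorname{Cm}F(S,T)$. Thus $1'=\{e\}$, every element is its own converse, and
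$$X;Y=\{c : (a,b,c)\text{ is allowed for some }a\in X,\ b\in Y\}.$$

A representation of $A(S,T)$ partitions a nonempty equivalence relation $E$ into the images of the atoms. It therefore amounts to a symmetric labelling $\lambda:E\to F(S,T)$, with $\lambda(x,y)=e$ exactly when $x=y$, such that for all $(x,y)\in E$ and all $a,b$,
$$(a,b,\lambda(x,y))\text{ is allowed}\iff\text{some }z\text{ has }\lambda(x,z)=a\text{ and }\lambda(z,y)=b.\tag{R}$$
Indeed, (R) says that the map $X\mapsto\lambda^{-1}[X]$ preserves composition. Taking $x=y$ and $a=b$ in (R) shows that every label occurs at every point, so this map is injective.

## 3. Representability

**Proposition 2.** *Let $|S|,|T|\ge3$. Then $A(S,T)$ is representable if and only if $|S|=|T|$.*

*Proof of "only if".* Let $\lambda$ be a representation. Fix a point $y$, and let $K$ consist of $y$ and all points joined to $y$ by $v$. Any two distinct points of $K$ are joined by $v$, since $(v,v,c)$ is not allowed for a colour $c$.

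Choose $s\in S$ and a point $x$ with $\lambda(x,y)=s$. The triple $(a,v,s)$ is allowed exactly when $a\in S\setminus\{s\}$. By (R), these are exactly the labels from $x$ to $K\setminus\{y\}$. So $z\mapsto\lambda(x,z)$ maps $K$ onto $S$. This map is injective, since $(a,a,v)$ is not allowed for a colour $a$. Hence $|K|=|S|$. The same argument gives $|K|=|T|$.

*Proof of "if".* Let $m=|S|=|T|$. Take disjoint *blocks* $K_0,K_1,K_2,\dots$ of $m$ points each, and let $E$ consist of all pairs of points. Inside a block, use the label $e$ on the diagonal and $v$ elsewhere.

Between each two blocks we shall put a *Latin square*. By this we mean a labelling of the $m^2$ edges from a single palette, such that each point of either block meets each colour of that palette exactly once. The addition table of $\mathbb Z_m$ gives one. By renaming its entries, we can prescribe any colour on one edge, or two different colours from one palette on two edges with a common end.

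Call $(x,y,a,b)$ a *request* if $a,b$ are colours and $(a,b,\lambda(x,y))$ is allowed. This does not depend on which squares are chosen, because any three colours form an allowed triple. There are countably many requests, so we can give each its own block, later than the blocks of $x$ and $y$. Pick $z$ in that block, and choose the squares joining it to the blocks of $x$ and $y$ so that $\lambda(x,z)=a$ and $\lambda(z,y)=b$. This is possible:

- if $x,y$ lie in different blocks, we prescribe one edge in each of two squares;
- if $x=y$, then $a=b$ and we prescribe one edge;
- if $x,y$ are distinct points of one block, then $a,b$ are different colours from one palette.

No square is chosen twice, since only the request that owns the later of its two blocks can choose it. Choose the remaining squares arbitrarily.

We check (R). A triangle with a repeated point has labels of type 1. Three distinct points lying in one, two or three blocks have labels of type 2, 3 or 4 respectively. This proves the implication from right to left.

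Conversely, suppose that $(a,b,\lambda(x,y))$ is allowed. If $a=e$, take $z=x$, and if $b=e$, take $z=y$. If $a,b$ are both colours, we have a request, and its witness was supplied above. By symmetry, there remains the case $a=v$, $b\ne e$. If $x,y$ lie in one block, then $b=v$, and any point of that block other than $x,y$ will do; there is one because $m\ge3$. Otherwise $b$ is another colour from the palette of $\lambda(x,y)$, and the Latin square provides $z\neq x$ in the block of $x$ with $\lambda(z,y)=b$. ∎

## 4. One more atom cannot be detected

**Lemma 3.** *Let $F^+$ be a finite structure with relations of arity at most $3$, and let $F$ be the substructure obtained by deleting a point $*$. Let $S\subseteq F$ have at least $3\cdot2^n$ points. Suppose that every permutation of $S\cup\{*\}$, extended by the identity, is an automorphism of $F^+$. Then $\operatorname{Cm}F^+$ and $\operatorname{Cm}F$ satisfy the same sentences of quantifier depth at most $n$.*

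*Proof.* For $X\subseteq F^+$ write $X^-=X\setminus\{*\}$. For $P\subseteq S$, let $B_P$ be the family of subsets of $F^+$ that either contain $P\cup\{*\}$ or are disjoint from it. These are the sets fixed by all permutations of $P\cup\{*\}$. Those permutations are automorphisms, so $B_P$ is a subalgebra of $\operatorname{Cm}F^+$. Note that $B_P\subseteq B_Q$ when $Q\subseteq P$.

We prove the following by induction on $\varphi$. The lemma is the case where $P=S$ and $\varphi$ is a sentence.

> If $\varphi$ has depth at most $k$, if $|P|\ge3\cdot2^k$, and if $\bar X$ is a tuple from $B_P$, then
> $$\operatorname{Cm}F^+\models\varphi(\bar X)\iff\operatorname{Cm}F\models\varphi(\bar X^-).$$

*Atomic formulas.* It suffices to show that $X\mapsto X^-$ embeds $B_P$ in $\operatorname{Cm}F$. The map is a Boolean homomorphism, and it is injective because $P\neq\emptyset$. Clearly
$$f_R(X_1^-,\dots,X_r^-)\subseteq f_R(X_1,\dots,X_r)^-,$$
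where the left side is computed in $\operatorname{Cm}F$. For the reverse inclusion, suppose that $R(a_1,\dots,a_r,c)$ holds with $a_i\in X_i$ and $c\ne *$. If $*$ occurs in this tuple, then at most two points of $P$ do. Swap $*$ with a point of $P$ that does not occur. This automorphism fixes $c$ and each set $X_i$, and moves the tuple into $F$. Hence $c\in f_R(X_1^-,\dots,X_r^-)$.

*Boolean connectives* are immediate.

*Quantifiers.* Let $\varphi=\exists y\,\psi$ and put $t=3\cdot2^{k-1}$, so that $|P|\ge2t$.

Suppose that $\operatorname{Cm}F\models\psi(\bar X^-,Z)$. Some $Q\subseteq P$ of size $t$ lies entirely inside or entirely outside $Z$. Put $Y=Z\cup\{*\}$ in the first case and $Y=Z$ in the second. Then $Y\in B_Q$ and $Y^-=Z$, so the induction hypothesis for $Q$ gives $\operatorname{Cm}F^+\models\psi(\bar X,Y)$.

Conversely, suppose that $\operatorname{Cm}F^+\models\psi(\bar X,Y)$. Some $t+1$ points of $P\cup\{*\}$ lie all inside or all outside $Y$. Permutations of $P\cup\{*\}$ are automorphisms fixing $\bar X$, so after applying one to $Y$ we may assume that $*$ is among these points. Let $Q$ consist of the other $t$. Then $Y\in B_Q$, and the induction hypothesis gives $\operatorname{Cm}F\models\psi(\bar X^-,Y^-)$. ∎

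**Proof of Theorem 1.** We may assume that $n\ge3$. Take $|S|=|T|=3\cdot2^n$ and a new colour $*$. By Proposition 2, $A(S,T)$ is representable and $A(S\cup\{*\},T)$ is not.

Deleting $*$ from $F(S\cup\{*\},T)$ leaves $F(S,T)$, and permuting a palette preserves the allowed triples. By Lemma 3, the two algebras satisfy the same sentences of depth at most $n$. So no set of such sentences defines RRA. Both algebras are relation algebras, since the first is representable and the relation algebra axioms are universally quantified equations in at most three variables. ∎

## 5. Two by-products

### Atom structures

The same examples give the other result announced in [3].

**Corollary 4 (Egrot–Hirsch).** *Let $\mathcal K$ be a class of atom structures of representable atomic relation algebras that includes those of all finite representable relation algebras. Then $\mathcal K$ is not defined by any set of sentences in finitely many variables.*

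*Proof.* Let $|S|=|T|=m\ge3$, and put $F=F(S,T)$ and $F^+=F(S\cup\{*\},T)$. An atomic relation algebra with finitely many atoms is isomorphic to the complex algebra of its atom structure. So $F\in\mathcal K$ and $F^+\notin\mathcal K$, by Proposition 2.

By induction on formulas in $m$ variables, $F$ and $F^+$ agree on all such formulas with parameters from $F$. The only point to check is that a witness for $\exists y\,\psi$ in $F^+$ can be taken in $F$. This formula has at most $m-1$ parameters, so the witness $*$ can be swapped with a point of $S$ that is not a parameter. ∎

### Cylindric algebras

A *cylindric set algebra* of dimension $\alpha$ is a Boolean algebra of subsets of some $W^\alpha$, with constants $d_{ij}=\{w:w_i=w_j\}$ and operations $c_i$, for $i,j<\alpha$. Here $c_iX$ is the set of tuples that agree with a member of $X$ except possibly at coordinate $i$. The class $\mathrm{RCA}_\alpha$ consists of the algebras that embed into products of cylindric set algebras of dimension $\alpha$.

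The closing remark of [3] leaves open whether Theorem 1 has an analogue for $\mathrm{RCA}_\alpha$. We obtain it by applying Lemma 3 to a form of Andréka's splitting construction [2].

**Theorem 5.** *For $3\le\alpha<\omega$, the class $\mathrm{RCA}_\alpha$ has no axiomatisation of bounded quantifier depth.*

*Proof.* Let $m=3\cdot2^n$, and let $U$ be the disjoint union of copies $U_0,\dots,U_{\alpha-1}$ of $\mathbb Z_m$. The group $\mathbb Z_m^\alpha$ acts on $U$ by translating each copy separately, and hence acts on $U^\alpha$. The invariant subsets of $U^\alpha$ form a cylindric set algebra $I$.

The set $O=U_0\times\dots\times U_{\alpha-1}$ is an orbit. Split it into pieces $O_s$, for $s\in\mathbb Z_m$, according to the sum of the coordinates. Then $c_iO_s=c_iO$ for all $i$ and $s$.

Let $F$ consist of these pieces and the other orbits. Give it the binary relations $\{(a,b):b\subseteq c_ia\}$ and the unary relations $\{a:a\subseteq d_{ij}\}$. All the sets $c_ia$ and $d_{ij}$ are invariant. It follows that $X\mapsto\bigcup X$ is an isomorphism from $\operatorname{Cm}F$ onto a cylindric set algebra, and that the relations treat each $O_s$ exactly as they would treat $O$.

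Form $F^+$ by adding one more formal piece $*$, which the relations also treat as $O$. By Lemma 3, $\operatorname{Cm}F^+$ and $\operatorname{Cm}F$ agree on sentences of depth at most $n$. It remains to show that $\operatorname{Cm}F^+\notin\mathrm{RCA}_\alpha$.

Identify $I$ with a subalgebra of $\operatorname{Cm}F^+$, by identifying $O$ with the set of all $m+1$ pieces and each other orbit with its singleton. If $\operatorname{Cm}F^+\in\mathrm{RCA}_\alpha$, there is a homomorphism $h$ from it into a cylindric set algebra on some $W^\alpha$ with $h(O)\ne\emptyset$. Consider the following elements of $I$:
$$V=\{u:u_0\in U_0\},\qquad G_s=\{u:u_0,u_1\in U_0,\ u_1=u_0+s\}\quad(s\in\mathbb Z_m).$$
We have $c_iV=V$ for $i\ge1$ and $c_iG_s=G_s$ for $i\ge2$. Hence $h(V)=W_0\times W^{\alpha-1}$ and $h(G_s)=g_s\times W^{\alpha-2}$ for some $W_0\subseteq W$ and $g_s\subseteq W^2$. We also have
$$V\cap c_0(d_{01}\cap V)=\bigcup_sG_s,\qquad G_s\cap c_1(d_{12}\cap G_s)\subseteq d_{12}.$$
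Applying $h$, we see that $W_0\times W_0$ is the union of the $m$ relations $g_s$, and that each $g_s$ is a partial function. So $|W_0|\le m$.

Now take $w\in h(O)$. Each of the $m+1$ pieces $a$ satisfies $O\subseteq c_0\{a\}$, so a suitable change of $w_0$ moves $w$ into $h(\{a\})$. These $m+1$ sets are pairwise disjoint and contained in $h(V)$. So $|W_0|\ge m+1$, a contradiction. ∎

## References

1. J. F. Alm, R. Hirsch and R. D. Maddux, *There is no finite-variable equational axiomatization of representable relation algebras over weakly representable relation algebras*, arXiv:1310.5076.
2. H. Andréka, *Complexity of equations valid in algebras of relations, Part I: Strong non-finitizability*, Ann. Pure Appl. Logic 89 (1997).
3. R. Egrot and R. Hirsch, *First-order axiomatisations of representable relation algebras need formulas of unbounded quantifier depth*, arXiv:2008.01329.
4. R. Egrot and R. Hirsch, *A corrected strategy for proving no finite variable axiomatisation exists for RRA*, arXiv:2109.01357.
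5. R. Hirsch and I. Hodkinson, *Relation Algebras by Games*, North-Holland, 2002.
6. B. Jónsson, *The theory of binary relations*, in Algebraic Logic, Colloq. Math. Soc. J. Bolyai 54, North-Holland, 1991, 245–292.
7. R. Lyndon, *Relation algebras and projective geometries*, Michigan Math. J. 8 (1961).
8. J. D. Monk, *On representable relation algebras*, Michigan Math. J. 11 (1964), 207–210.
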